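\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the exact clique count\\ in graphs with a forbidden tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao and Peng determined the maximum number of $r$-cliques in an $n$-vertex graph with no copy of a given $t$-vertex tree, together with all extremal graphs, for $C\log t\le r\le t-1$. Their proof rests on a difficult tree-embedding theorem of Havet, Reed, Stein and Wood and on a refinement of the solution of the Gan--Loh--Sudakov conjecture. We give a short, self-contained proof that uses neither. Every embedding in it is greedy.
\end{abstract}

\section{Introduction}

Throughout, $T$ is a tree on $t\ge2$ vertices, $M=t-1$, and logarithms are natural. Write $c_r(G)$ for the number of $r$-cliques in a graph $G$. For $n=\alpha M+\beta$ with $0\le\beta<M$, put
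\[
F(n)=\alpha\binom Mr+\binom\beta r .
\]
The disjoint union $\alpha K_M\cup K_\beta$ is $T$-free and has $F(n)$ cliques of order $r$. It is conjectured to be optimal for all $3\le r\le M$; see Alon and Shikhelman~\cite{AS} and Gerbner and Palmer~\cite[Conjecture~6.5]{GP}.

For stars this is the Gan--Loh--Sudakov conjecture, proved by Chase~\cite{Chase} and, more simply, by Chao and Dong~\cite{CD}. Chakraborti and Chen~\cite{CC} settled the case of paths. For arbitrary trees, Zhou and Yuan~\cite{ZY} treated $r=t-2$ and $r=t-3\ge5$, and Cheng and Tang~\cite{CT} treated $r\ge(2t-1)/3$. The best known range for large $t$ is due to Zhao and Peng~\cite[Theorem~1.2]{ZP}. They proved the following theorem for sufficiently large $t$, with an unspecified absolute constant in place of $10^7$.

\begin{theorem}\label{main}
Let $10^7\log t\le r\le t-1$ and $n\ge0$. Every $T$-free graph $G$ on $n$ vertices satisfies $c_r(G)\le F(n)$. Equality holds if and only if $G$ is the disjoint union of $\alpha$ copies of $K_M$ and a graph $H$ on $\beta$ vertices, where $H=K_\beta$ if $\beta\ge r$ and $H$ is arbitrary if $\beta<r$.
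\end{theorem}

\paragraph{What is new.}
Our contribution is a simpler proof of this theorem. The proof in~\cite{ZP}, the only earlier one we know of, uses the theorem of Havet, Reed, Stein and Wood~\cite[Theorem~1.3]{HRSW} that, for some absolute $\gamma>0$, minimum degree at least $(1-\gamma)M$ and maximum degree at least $M$ force a copy of $T$. That theorem has a long proof in five parts, dealing with locally sparse, almost complete and almost complete bipartite host graphs. Zhao and Peng combine it with a refinement of the Chao--Dong inequality, the star case with its extremal graphs, and an induction with several cases.

We use none of these ingredients, nor the Erd\H os--S\'os theorem. The key observation is that no sharp embedding result is needed. A greedy embedding gives a lower bound on the number of non-edges of a $T$-free graph, losing a constant factor. In an almost complete graph we recover this factor by counting $65$-cliques instead of edges, and the Kruskal--Katona theorem carries the estimate over to $r$-cliques. All but a negligible number of $r$-cliques lie in disjoint, almost complete clusters, so convexity finishes the proof. The constants have been chosen for ease of checking.

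Two ideas are borrowed. Our clusters adapt the grouping of intersecting cliques used by Cheng and Tang~\cite{CT}; a clique partition was also used in the first version of~\cite{ZP}. Embedding an independent set of vertices of degree at most two last is a known device, used for example in~\cite{HRSW}.

\section{Tools}

The usual greedy embedding gives the following fact.
\begin{itemize}
\item[(G)] A nonempty graph of minimum degree at least $m$ contains every forest on at most $m+1$ vertices, and the image of one vertex may be prescribed.
\end{itemize}
A \emph{non-edge} is an unordered pair of distinct non-adjacent vertices.

\begin{lemma}\label{nonedges}
A $T$-free graph on $N=M+s$ vertices, where $s\ge1$, has at least $sN/16$ non-edges.
\end{lemma}

\begin{proof}
At least half of the vertices of $T$ have degree at most $2$. Since $T$ is bipartite, it has an independent set $I$ of at least $t/4$ such vertices.

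Suppose the graph has fewer than $sN/16$ non-edges. Let $B$ be the set of vertices lying in at most $(s-1)/2$ non-edges. Every other vertex lies in at least $s/2$ non-edges, so $|B|>3N/4$. Hence $B$ induces a graph of minimum degree at least
\[
\tfrac34(t+s-1)-1-\tfrac12(s-1)\ge\tfrac34t-1,
\]
and by (G) we can embed $T-I$ in $B$. Now embed the vertices of $I$ one at a time. At each step at least $s$ host vertices are unused. The current vertex has at most two neighbours in $T$, all embedded in $B$, and they rule out at most $s-1$ unused vertices. So the embedding of $T$ can be completed, a contradiction.
\end{proof}

We also use the simplest case of the Kruskal--Katona theorem~\cite{Katona,Kruskal}. For completeness, a short proof is recalled in the appendix.

\begin{lemma}\label{KK}
Let $m\ge k\ge1$ be integers. If a graph $G$ satisfies $c_k(G)\le\binom mk$, then $c_r(G)\le\binom mr$ for all $r\ge k$.
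\end{lemma}

\section{Proof of Theorem~\ref{main}}

Every copy of $K_M$ in a $T$-free graph is a component. Otherwise we could map a pendant edge of $T$ to an edge leaving the clique, and the rest of $T$ into the clique. Deleting such a component lowers both $c_r(G)$ and $F(n)$ by $\binom Mr$, and the theorem is trivial for $n<M$. So it suffices to prove the following statement.
\begin{quote}
\emph{If $G$ has $n\ge M$ vertices and contains neither $T$ nor $K_M$, then $c_r(G)<F(n)$.}
\end{quote}

The hypothesis on $r$ gives $M\ge r>10^6$. Put $d=\lfloor M/10^6\rfloor$, so that
\[
10^6d\le M\le 2\cdot10^6d.
\]
Call a nonempty set $W\subseteq V(G)$ a \emph{near-clique} if $|W|\le M$ and $G[W]$ has minimum degree at least $M-d$. Say that a vertex \emph{misses} all vertices not adjacent to it, including itself. Thus a near-clique $W$ has more than $M-d$ vertices, and each of them misses at most $d$ vertices of $W$.

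\paragraph{Step 1. At most $nM\binom{M-d-1}{r-1}$ of the $r$-cliques lie in no near-clique.}
By (G), every nonempty subgraph of $G$ has a vertex of degree less than $M$. So we can order $V(G)$ in such a way that, for each $v$, the set $S_v$ consisting of $v$ and its later neighbours has at most $M$ elements. Every clique lies in some $S_v$.

From $S_v$, repeatedly remove a vertex with fewer than $M-d$ neighbours in the current set. There are at most $M$ removals, and each loses at most $\binom{M-d-1}{r-1}$ of the $r$-cliques in $S_v$. What remains is empty or a near-clique. Summing over $v$ gives the bound.

\paragraph{Step 2. Intersection is an equivalence relation on near-cliques.}
We first split $T$ in the standard way. Root it, and let $p$ be a vertex farthest from the root among those with at least $d$ proper descendants. Each child of $p$, together with its descendants, forms a branch with at most $d$ vertices. Collect such branches until their total size first reaches or exceeds $d$. Together with $p$ they form a subtree $T_1$ with at most $2d$ edges. Deleting them from $T$ leaves a subtree $T_2$ with at most $M-d$ edges, which shares only $p$ with $T_1$.

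We claim that
\begin{equation}\label{close}
|W\setminus W'|<3d\qquad\text{whenever the near-cliques $W$ and $W'$ intersect.}
\end{equation}
If not, pick $x\in W\cap W'$. The set $U=(W\setminus W')\cup\{x\}$ induces a graph of minimum degree at least $|U|-d>2d$. By (G), we can embed $T_1$ in $U$ and $T_2$ in $W'$, both with $p$ mapped to $x$. This gives a copy of $T$, and the contradiction proves~\eqref{close}.

Since $|W|>6d$, it follows from~\eqref{close} that any two near-cliques meeting $W$ meet each other, as required. Call the union of an equivalence class a \emph{cluster}. Distinct clusters are disjoint.

\paragraph{Step 3. A cluster with more than $M$ vertices contains at most $\binom{M-1}r$ of the $r$-cliques.}
Let $X$ be a cluster with $N=M+s$ vertices, where $s\ge1$, and fix a near-clique $W\subseteq X$. Each vertex of $X$ lies in a near-clique meeting $W$, so by~\eqref{close} it misses at most $4d$ vertices of $W$.

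Suppose $s\ge99d$, and choose $Y$ with $W\subseteq Y\subseteq X$ and $|Y|=M+99d$. Then $|Y\setminus W|\le100d$, so the number of non-edges in $Y$ is at most
\[
4d|Y|+\binom{100d}2\le5d|Y|<\frac{99d|Y|}{16},
\]
contrary to Lemma~\ref{nonedges}. Hence $s<99d$. Each vertex of $X$ has at least $M-d$ neighbours in $X$, so it misses at most $s+d<100d\le N/10^4$ vertices of $X$.

Put $k=65$. We count $k$-subsets of $X$ that are not cliques. Start with a non-edge of $G[X]$; by Lemma~\ref{nonedges} there are at least $sN/16$ choices. Then add $k-2$ vertices of $X$ one at a time, each adjacent to all vertices chosen before it. Each step offers at least $(1-k/10^4)N$ choices, and
\[
(1-k/10^4)^{k-2}\ge1-k^2/10^4>\tfrac12 .
\]
Every resulting set contains exactly one non-edge, so it arises at most $(k-2)!$ times. Since $k-1=64$ and $2s\ge s+1$, we obtain
\[
\binom Nk-c_k(G[X])\ge\frac{sN}{16}\cdot\frac{N^{k-2}}{2(k-2)!}
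=\frac{2sN^{k-1}}{(k-1)!}
\ge\sum_{j=M-1}^{N-1}\binom j{k-1}=\binom Nk-\binom{M-1}k .
\]
Thus $c_k(G[X])\le\binom{M-1}k$, and Lemma~\ref{KK} gives $c_r(G[X])\le\binom{M-1}r$.

\paragraph{Step 4. Summing over the clusters.}
Put $\eta=\binom{M-2}{r-2}>0$. Define $g(x)=\binom xr$ for integers $0\le x<M$, and $g(M)=\binom Mr-\eta$. Then $g$ is nondecreasing and convex, since its last two increments both equal $\binom{M-2}{r-1}$. Every cluster $X$ satisfies
\[
c_r(G[X])\le g(\min\{|X|,M\}).
\]
This is trivial if $|X|<M$, and follows from Step~3 if $|X|>M$. If $|X|=M$, then $X$ contains a non-edge, which lies in $\eta$ of its $r$-subsets.

The clusters are disjoint, so the numbers $\min\{|X|,M\}$ sum to at most $n$. Append ones to make the sum exactly $n$. While two of the numbers lie strictly between $0$ and $M$, move units from the smaller to the larger until one of them reaches $0$ or $M$. By convexity this does not decrease the sum of their $g$-values. Hence the number of $r$-cliques lying in clusters is at most
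\[
\alpha g(M)+g(\beta)=F(n)-\alpha\eta .
\]

It remains to count the other $r$-cliques. We have $d/M\ge1/(2\cdot10^6)$ and $r-1\ge8\cdot10^6\log M$. Comparing the binomial coefficients factor by factor therefore gives
\[
\binom{M-d-1}{r-1}\le\Bigl(1-\frac dM\Bigr)^{r-1}\binom{M-1}{r-1}
\le M^{-4}\cdot\frac{M-1}{r-1}\,\eta\le\frac{\eta}{M^3}.
\]
Since $\alpha\ge1$, we have $n<2\alpha M$. So Step~1 yields
\[
c_r(G)\le F(n)-\alpha\eta+2\alpha M^2\cdot\frac{\eta}{M^3}<F(n).
\]
This proves Theorem~\ref{main}.\qed

\section*{Appendix: proof of Lemma~\ref{KK}}

We follow Keevash's argument~\cite{Keevash}. We show by induction on $k$ that $c_k(G)\le\binom mk$ implies
\begin{equation}\label{ratio}
(k+1)\,c_{k+1}(G)\le(m-k)\,c_k(G).
\end{equation}
This gives $c_{k+1}(G)\le\binom m{k+1}$, and the lemma follows by iteration.

The case $k=1$ is clear. Let $k\ge2$, and let $a_v$ and $b_v$ be the numbers of $k$-cliques and $(k+1)$-cliques containing a vertex $v$. If $a_v\le\binom{m-1}{k-1}$, then induction applied to the neighbourhood of $v$ gives $kb_v\le(m-k)a_v$. Otherwise the same inequality holds because
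\[
b_v\le c_k(G)-a_v\le\binom{m-1}k=\frac{m-k}k\binom{m-1}{k-1}\le\frac{m-k}k\,a_v .
\]
Summing over $v$ proves~\eqref{ratio}.\qed

\end{document}
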